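# A short proof of well-posedness for the two-component Becker–Döring system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scholten proved that the two-component Becker–Döring system with at most linear coagulation rates has a global solution, that every solution conserves both masses, and that the solution is unique if the initial second moment is finite. We give a short elementary proof, valid for any number of components. It caps test functions instead of cutting off sums, so no boundary terms arise and the de la Vallée-Poussin theorem is not needed. Section 2 contains the whole proof. Section 3 gives a sharper uniqueness result and short proofs of Scholten's theorems on entropy and equilibria.

## 1. Statement and background

### 1.1 The system

Fix $d\ge1$; the two-component system is the case $d=2$. Clusters are indexed by $k\in\Omega=\mathbb N_0^d\setminus\{0\}$ and have size $|k|=k_1+\dots+k_d$. The monomers are the unit vectors $e_1,\dots,e_d$. Write

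$$\langle g,c\rangle=\sum_k g_kc_k,\qquad \|c\|=\sum_k|k|\,|c_k|,\qquad M_p(c)=\sum_k|k|^pc_k,\qquad \rho(c)=\sum_k k\,c_k\in\mathbb R^d .$$

The components of $\rho(c)$ are the masses of the $d$ types.

Each pair $(k,i)\in\Omega\times\{1,\dots,d\}$ labels a reversible reaction in which $e_i$ attaches to $k$. Given coefficients $a_{k,i},b_{k,i}\ge0$, its forward rate, backward rate and net flux are

$$F_{k,i}=a_{k,i}\,c_{e_i}c_k,\qquad B_{k,i}=b_{k,i}\,c_{k+e_i},\qquad J_{k,i}=F_{k,i}-B_{k,i}.$$

For $g:\Omega\to\mathbb R$ put

$$(\Delta g)_{k,i}=g_{k+e_i}-g_k-g_{e_i}.$$

A sum without indices runs over all reactions $(k,i)$, and $\sum_{|k|\ge N}$ runs over the reactions with $|k|\ge N$.

**Definition.** Let $c^0\ge0$, $\|c^0\|<\infty$ and $0<T\le\infty$. A *solution* on $[0,T)$ with datum $c^0$ is a family of continuous functions $c_k:[0,T)\to[0,\infty)$ such that $\sup_t\|c(t)\|<\infty$ and, for all $t<T$,

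$$\int_0^t\sum\,(a_{k,i}c_k+b_{k,i}c_{k+e_i})<\infty \tag{1}$$

and

$$\langle g,c(t)\rangle=\langle g,c^0\rangle+\int_0^t\sum J\,\Delta g \tag{2}$$

whenever $g=\mathbf 1_l$ is the indicator of a point $l\in\Omega$.

Thus (2) is the integrated form of

$$\dot c_l=\sum_{i:\,l_i\ge1}J_{l-e_i,i}-\sum_iJ_{l,i}\quad(|l|\ge2),\qquad \dot c_{e_j}=-\sum_iJ_{e_j,i}-\sum_kJ_{k,j}.$$

For $k=(r,s)$, our $a_{k,1},a_{k,2},b_{k,1},b_{k,2}$ are the $a_{r,s},\dot a_{r,s},b_{r+1,s},\dot b_{r,s+1}$ of [S].

This is Definition 2.4 of [S], with one misprinted index corrected. There the integrability condition is printed with $b_{k,i}c_k$, while the proofs verify and use (1), as in [BCP]. The printed version cannot be meant, since existence would fail. To see this, take all $c^0_{(2n,0)}>0$ and let the only nonzero coefficients be $b_{(2n,0),1}=1/c^0_{(2n,0)}$.

**Theorem 1** ([S, Theorem 1.2] for $d=2$). *Assume $a_{k,i}\le A|k|$ for some constant $A$, and let the $b_{k,i}\ge0$ be arbitrary. Let $c^0\ge0$ and $\|c^0\|<\infty$.*

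1. *There is a solution on $[0,\infty)$ with datum $c^0$.*
2. *Every solution satisfies $\rho(c(t))=\rho(c^0)$.*
3. *If $M_2(c^0)<\infty$, the solution is unique on every interval $[0,T)$.*

### 1.2 Earlier work

For $d=1$ the theorem is due to Ball, Carr and Penrose [BCP]. Laurençot [L1] gave another existence proof, based on the de la Vallée-Poussin theorem. Laurençot and Mischler [LM] proved uniqueness without the moment condition, under one-sided bounds on the increments of the coefficients. See [HY] for a survey.

For $d=2$, Dunwell [D] proved existence by extending the argument of [BCP]; I rely on the account of that thesis in [S]. The full theorem is due to Scholten [S], who describes his existence proof as considerably shorter than Dunwell's. His is the only earlier proof of the full two-component theorem that I know.

### 1.3 What is new

The earlier proofs sum the equations over $|k|\le N$. This cuts a weight of order $N$ down to zero and creates a boundary term of order $N$ times a flux. Much of the work goes into controlling that term. We instead use the capped weight $w_k=\min(|k|,N)$, which has no jump. The only error is then an unweighted tail of the fluxes, and this tends to zero by (1).

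The second point is that one test function, $|k|w_k$, gives all the a priori bounds at once. It controls the second moment and the tails of both the coagulation and the fragmentation rates.

| Task | In [S] | Here |
|---|---|---|
| A priori bounds | Refined de la Vallée-Poussin theorem, a convexity inequality, and a moment lemma (2.5–2.7) | Test with $\lvert k\rvert w_k$ |
| Existence | Weak* limits of the monomers, two further Grönwall arguments, and a double time integral (2.8) | Arzelà–Ascoli applied directly |
| Conservation | Double limit over rectangles, using the moment lemma (2.9) | Dominated convergence |
| Uniqueness | Sign estimate, then a second de la Vallée-Poussin function and another Grönwall argument for the boundary term (2.11) | Sign estimate only |

The method also removes three limitations noted in [S, Remark 2.12 and §5.1]:

- The weak formulation holds for all test functions with bounded increments (Step 1).
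- If $a_{k,i}=O(|k|^\alpha)$, uniqueness needs only the moment of order $1+\alpha$, for arbitrary $b$ (Corollary 2).
- The entropy equation needs no extra growth or moment assumptions (Theorem 3).

**Credit for ingredients.** Finite truncation with compactness, and the weighted $\ell^1$ sign estimate, come from [BCP], as does the conclusion of Step 1 for $d=1$. Truncated, subadditive and superadditive weights are familiar tools in coagulation theory; see for example [N, L2]. The contribution here is to choose and combine them so that the technical steps in the table disappear.

## 2. Proof of Theorem 1

Since the monomer densities are bounded, (1) implies that every solution satisfies

$$\int_0^t\sum\,(F+B)<\infty. \tag{3}$$

### Step 1. Test functions and conservation of mass

*Every solution satisfies (2) for every $g$ with bounded increments $g_{k+e_i}-g_k$.*

First let $g$ be bounded. Multiply the equation for $c_l$ by $g_l$ and sum over $l$. For each reaction we have $\sum_l|g_l\,\Delta\mathbf 1_l|\le3\sup|g|$. So Fubini's theorem applies by (3), and gives (2).

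In general, choose $L$ with $|g_{k+e_i}-g_k|\le L$ and $|g_{e_i}|\le L$ for all $k,i$. Put

$$\chi_N(y)=\max(-N,\min(y,N)).$$

The bounded functions $g^N=\chi_N(g)$ tend to $g$ pointwise. They satisfy $|g^N_k|\le L|k|$ and $|\Delta g^N|\le2L$. Dominated convergence gives (2) for $g$.

For $g_k=k_j$ we have $\Delta g=0$. This proves part 2. In particular $\|c(t)\|=m:=\|c^0\|$.

### Step 2. The a priori estimate

Fix an integer $N\ge2$, and put

$$w_k=\min(|k|,N),\qquad g_k=|k|\,w_k .$$

Then $g$ has bounded increments, and

$$(\Delta g)_{k,i}=\begin{cases}2|k|,&|k|<N,\\ N-1,&|k|\ge N.\end{cases}$$

Hence $0\le(\Delta g)_{k,i}\le2w_k$. Since $\sum_iF_{k,i}\le Am|k|c_k$, it follows that

$$\sum F\,\Delta g\le2Am\,\langle g,c\rangle .$$

By Step 1,

$$Y(t):=\langle g,c^0\rangle+\int_0^t\sum F\,\Delta g\;=\;\langle g,c(t)\rangle+\int_0^t\sum B\,\Delta g .$$

All four terms are finite and nonnegative, so each is at most $Y(t)$. Therefore $Y(t)\le Y(0)+2Am\int_0^tY$, and Grönwall's lemma gives

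$$\langle g,c(t)\rangle\le Y(t)\le e^{2Amt}\langle g,c^0\rangle. \tag{4}$$

Letting $N\to\infty$, we obtain

$$M_2(c(t))\le e^{2Amt}M_2(c^0). \tag{5}$$

Also, $\Delta g\ge N/2$ for $|k|\ge N$, and both integrals above are at most $Y(t)$. So

$$\int_0^t\sum_{|k|\ge N}(F+B)\le\varepsilon_N(t):=4e^{2Amt}\sum_k\min\Big(\frac{|k|}N,1\Big)|k|\,c^0_k. \tag{6}$$

By dominated convergence, $\varepsilon_N(t)\to0$ as $N\to\infty$. This bound depends on the coefficients only through $A$.

### Step 3. Existence

Replace $a_{k,i}$ and $b_{k,i}$ by $0$ for $|k|\ge n$, and keep the datum $c^0$. The components with $|k|>n$ are then constant, and the others solve a finite polynomial system of ODEs. This system preserves nonnegativity, because each loss term in the equation for $c_l$ contains the factor $c_l$. It also conserves $\sum_k|k|c_k$. So it has a global solution $c^n$ with $0\le c^n_k\le m$.

By Step 2, the rates of $c^n$ satisfy (6), with $\varepsilon_N$ independent of $n$. The finitely many rates with $|k|<N$ are bounded uniformly in $n$ and in time. Since $|\Delta\mathbf 1_l|\le2$, equation (2) gives

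$$|c^n_l(t_2)-c^n_l(t_1)|\le C_N(t_2-t_1)+2\varepsilon_N(t)\qquad(0\le t_1\le t_2\le t)$$

for every $N\ge2$, with $C_N$ independent of $n$. Thus $(c^n_l)_n$ is equicontinuous on bounded intervals. By Arzelà–Ascoli and a diagonal argument, there is a subsequence along which each $c^n_l$ converges locally uniformly to a continuous $c_l\ge0$.

Each individual rate then converges locally uniformly to the corresponding rate of $c$. By Fatou's lemma, $\|c(t)\|\le m$ and $c$ satisfies (6). Together with $a_{k,i}\le A|k|$, these bounds give (1).

Finally, consider (2) for $c^n$ with $g=\mathbf 1_l$. The terms with $|k|<N$ converge as $n\to\infty$. The remaining terms contribute at most $2\varepsilon_N(t)$ in absolute value, both for $c^n$ and for $c$. Letting $n\to\infty$ and then $N\to\infty$ shows that $c$ satisfies (2). This proves part 1.

### Step 4. Uniqueness

Let $c$ and $\tilde c$ be solutions. Put $x=c-\tilde c$ and $h_l=w_l\operatorname{sgn}x_l$, with $w$ as in Step 2.

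Each $x_l$ is locally absolutely continuous, so $\frac{d}{dt}\,w_l|x_l|=h_l\dot x_l$ almost everywhere. Since $|h|\le N$, we may integrate and sum over $l$ by Fubini's theorem, as in Step 1:

$$\langle w,|x(t)|\rangle=\langle w,|x(0)|\rangle+\int_0^t\sum\,(J-\tilde J)\,\Delta h .$$

Here

$$(J-\tilde J)_{k,i}=a_{k,i}\tilde c_{e_i}\,x_k+a_{k,i}c_k\,x_{e_i}-b_{k,i}\,x_{k+e_i}.$$

Using $h_lx_l=w_l|x_l|$, $|h_l|\le w_l$ and $w_{e_i}=1$, we get for each reaction

$$\begin{aligned}
x_k\,\Delta h&\le(w_{k+e_i}-w_k+1)\,|x_k|\le2|x_k|,\\
x_{e_i}\,\Delta h&\le(w_{k+e_i}+w_k-1)\,|x_{e_i}|\le2|k|\,|x_{e_i}|,\\
-x_{k+e_i}\,\Delta h&\le(-w_{k+e_i}+w_k+1)\,|x_{k+e_i}|=\mathbf 1_{\{|k|\ge N\}}\,|x_{k+e_i}|.
\end{aligned}$$

With $S=\max_i\sum_k|k|\,a_{k,i}c_k$, these inequalities give

$$\sum\,(J-\tilde J)\,\Delta h\le2\big(A\|\tilde c\|+S\big)\|x\|+\sum_{|k|\ge N}(B+\tilde B).$$

By (3), the time integral of the last term tends to $0$ as $N\to\infty$. Hence

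$$\|x(t)\|\le\|x(0)\|+2\int_0^t\big(A\|\tilde c\|+S\big)\|x\| . \tag{7}$$

If $M_2(c^0)<\infty$, then $S\le AM_2(c)$ is locally bounded by (5). By Grönwall's lemma, $x(0)=0$ implies $x\equiv0$. This proves part 3 and completes the proof of Theorem 1. ∎

## 3. Further results

Nothing in this section is needed for Theorem 1.

### 3.1 Sharper uniqueness

**Corollary 2.** *Let $0\le\alpha\le1$, $a_{k,i}\le A|k|^\alpha$ and $M_{1+\alpha}(c^0)<\infty$. Then the solution is unique, for arbitrary $b_{k,i}\ge0$.*

In [S, Remark 2.18] this requires $b_{k,i}=O(|k|^\alpha)$ as well.

*Proof.* We have $S\le AM_{1+\alpha}(c)$. By (7), it suffices to bound $M_{1+\alpha}(c)$ locally in time. For $\alpha=0$ this is conservation of mass, and for $\alpha=1$ it is (5).

For $0<\alpha<1$, comparing increments in $n\in\mathbb N_0$ shows that

$$n^\alpha=\sum_{N\ge1}\lambda_N\min(n,N),\qquad\lambda_N=2N^\alpha-(N-1)^\alpha-(N+1)^\alpha\ge0 .$$

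Estimate (4) also holds for $N=1$, by conservation of mass. Multiplying it by $\lambda_N$ and summing gives $M_{1+\alpha}(c(t))\le e^{2Amt}M_{1+\alpha}(c^0)$. ∎

### 3.2 The entropy equation

From now on assume *detailed balance*: all $a_{k,i}>0$, and there are $Q_k>0$ with $Q_{e_i}=1$ and $b_{k,i}Q_{k+e_i}=a_{k,i}Q_k$. The entropy is

$$V(c)=\sum_kc_k\Big(\ln\frac{c_k}{Q_k}-1\Big)=\sum_k\int_0^{c_k}\ln\frac y{Q_k}\,dy .$$

**Theorem 3.** *Assume $|\ln Q_k|\le C|k|$ and that all components of $\rho(c^0)$ are positive. Then every solution is positive for $t>0$ and satisfies*

$$V(c(t))+\int_0^t\sum\,(F-B)\ln\frac FB=V(c^0).$$

The hypothesis on $Q$ is equivalent to the one in [S]. Theorem 2.17 of [S] assumes in addition that $a,b=O(|k|^\alpha)$ and $M_{1+\alpha}(c^0)<\infty$ for some $\alpha<1$. The proof below caps the logarithm, a standard device from the theory of renormalised solutions. From Section 2 it uses only Step 1, which needs no growth condition.

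*Proof. Positivity.* We can write $\dot c_l=P_l-\kappa_lc_l$, where $P_l\ge0$ is the total rate at which $l$ is produced and $\kappa_l$ is locally integrable by (1). So $c_l>0$ on $(0,T)$ if $c^0_l>0$ or if $P_l>0$ on $(0,T)$.

For each $i$, choose $l$ with $l_i\ge1$ and $c^0_l>0$. Either $l=e_i$, or $P_{e_i}\ge B_{l-e_i,i}>0$. So all monomer densities are positive on $(0,T)$. Since $P_{k+e_i}\ge F_{k,i}$, induction on $|k|$ gives the same for every $c_k$.

*Continuity of the entropy.* For $0<y\le m$ we have $|\ln(y/Q_k)|\le C'|k|+\ln^+(e^{-|k|}/y)$, where $C'=C+1+\ln^+m$. Hence

$$\int_0^{c_k}\Big|\ln\frac y{Q_k}\Big|\,dy\le C'|k|c_k+e^{-|k|}. \tag{8}$$

By Dini's theorem, the series $\sum_k|k|c_k(t)=m$ converges locally uniformly. So (8) shows that $V(c(t))$ is finite and continuous on $[0,T)$.

*The identity.* Put $u_k=\ln(c_k/Q_k)$. Detailed balance gives $\Delta u=\ln(B/F)$, so $J\,\Delta u\le0$. Define

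$$V_N(c)=\sum_k\int_0^{c_k}\chi_N\Big(\ln\frac y{Q_k}\Big)dy .$$

By (8) and dominated convergence, $V_N(c(t))\to V(c(t))$. Fix $0<t_0<t<T$. The chain rule and Fubini's theorem, used as in Step 1, give

$$V_N(c(t))-V_N(c(t_0))=\int_{t_0}^t\sum J\,\Delta\chi_N(u).$$

Write $\chi_N(u_{k+e_i})-\chi_N(u_k)=\theta_N\,(u_{k+e_i}-u_k)$, with $\theta_N=1$ if $u_{k+e_i}=u_k$. For each reaction and each time, $0\le\theta_N\uparrow1$ as $N\to\infty$. Let $L$ bound all $|u_{e_i}|$ on $[t_0,t]$. For $N\ge L$,

$$J\,\Delta\chi_N(u)=\theta_N\,J\,\Delta u-(1-\theta_N)\,J\,u_{e_i}.$$

Sum and integrate. The first term tends to $\int_{t_0}^t\sum J\,\Delta u$ by monotone convergence. The second is dominated by $L|J|$, so its contribution tends to $0$ by (3). This proves the identity on $[t_0,t]$. Now let $t_0\downarrow0$, using continuity of $V(c(\cdot))$ and monotone convergence. ∎

### 3.3 Equilibria and entropy minimisation

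For $\nu\in\mathbb R^d$ put $q^\nu_k=Q_ke^{\nu\cdot k}$. In the notation of [S], $\nu=(\ln z,\ln w)$. Let

$$E=\{\nu:\|q^\nu\|<\infty\},\qquad H(c\,|\,q)=\sum_k\Big(c_k\ln\frac{c_k}{q_k}-c_k+q_k\Big).$$

Below, $\Gamma$ denotes a finite subset of $\Omega$ containing the monomers. The limit $\Gamma\to\Omega$ is taken along any sequence of such sets that eventually contains each $k$.

The next result is [S, Theorems 3.7 and 4.3, Corollary 4.4]. The proof is the standard convex duality argument for exponential families.

**Theorem 4.** *Assume $E\ne\emptyset$, and fix $\rho^0\in(0,\infty)^d$.*

1. *There is exactly one $\mu\in E$ with $(\mu-\nu)\cdot(\rho^0-\rho(q^\mu))\ge0$ for all $\nu\in E$.*
2. *For each $\Gamma$ there is exactly one $\mu_\Gamma$ with $\rho(\mathbf 1_\Gamma q^{\mu_\Gamma})=\rho^0$, and $\mu_\Gamma\to\mu$ as $\Gamma\to\Omega$.*
3. *On $\{c\ge0:\rho(c)=\rho^0\}$, the infimum of $H(\cdot\,|\,q^\mu)$ is $0$. For every $\nu\in E$, each minimising sequence of $H(\cdot\,|\,q^\nu)$ on this set converges componentwise to $q^\mu$.*

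*Proof.* Put $G_\Gamma(\nu)=\sum_{k\in\Gamma}q^\nu_k-\rho^0\cdot\nu$, and define $G$ in the same way with $\Omega$ in place of $\Gamma$. These functions are lower semicontinuous, finite on $E$, and strictly convex where finite. They are all bounded below by the coercive function $\sum_i(e^{\nu_i}-\rho^0_i\nu_i)$. So they have unique minimisers, which we call $\mu_\Gamma$ and $\mu$. The mass constraint in part 2 says exactly that $\nabla G_\Gamma=0$, so $\mu_\Gamma$ is its only solution.

Since $G_\Gamma(\mu_\Gamma)\le G_\Gamma(\mu)\le G(\mu)$, the $\mu_\Gamma$ are bounded. If $\mu_\Gamma\to\nu$ along a subsequence, Fatou's lemma gives

$$G(\nu)\le\liminf G_\Gamma(\mu_\Gamma)\le G(\mu).$$

Hence $\mu_\Gamma\to\mu$ and $G_\Gamma(\mu_\Gamma)\to G(\mu)$. Fatou's lemma also gives $\rho(q^\mu)\le\rho^0$ componentwise, so $\mu\in E$.

On the segment joining two points $\mu',\nu\in E$, the equilibria are dominated by $q^{\mu'}+q^\nu$. So $G$ may be differentiated termwise along this segment. Its one-sided derivative at $\mu'$ in the direction $\nu-\mu'$ is $(\mu'-\nu)\cdot(\rho^0-\rho(q^{\mu'}))$. By convexity, this is nonnegative for all $\nu\in E$ exactly when $\mu'$ minimises $G$ on $E$, that is, when $\mu'=\mu$. This proves parts 1 and 2.

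For $\rho(c)=\rho^0$ and $\nu\in E$, direct substitution gives

$$H(\mathbf 1_\Gamma q^{\mu_\Gamma}\,|\,q^\mu)=G(\mu)-G_\Gamma(\mu_\Gamma)\to0,\qquad H(c\,|\,q^\nu)=H(c\,|\,q^\mu)+G(\nu)-G(\mu).$$

Since $H\ge0$, the infimum is $0$, and every minimising sequence satisfies $H(c^n\,|\,q^\mu)\to0$. The $k$-th summand of $H(\cdot\,|\,q^\mu)$ is nonnegative and convex, and vanishes only at $q^\mu_k$. Hence $c^n_k\to q^\mu_k$ for each $k$. ∎

## References

[BCP] J. M. Ball, J. Carr and O. Penrose, The Becker–Döring cluster equations: basic properties and asymptotic behaviour of solutions, *Comm. Math. Phys.* 104 (1986), 657–692.

[D] R. M. Dunwell, PhD thesis, as cited in [S].

[HY] E. Hingant and R. Yvinec, Deterministic and stochastic Becker–Döring equations: past and recent mathematical developments, arXiv:1609.00697.

[L1] Ph. Laurençot, The discrete coagulation equations with multiple fragmentation, *Proc. Edinburgh Math. Soc.* 45 (2002), 67–82.

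[L2] Ph. Laurençot, Weak compactness techniques and coagulation equations, arXiv:1801.08312.

[LM] Ph. Laurençot and S. Mischler, From the Becker–Döring to the Lifshitz–Slyozov–Wagner equations, *J. Stat. Phys.* 106 (2002), 957–991.

[N] J. R. Norris, Smoluchowski's coagulation equation: uniqueness, non-uniqueness and a hydrodynamic limit for the stochastic coalescent, *Ann. Appl. Probab.* 9 (1999), 78–109.

[S] J. Scholten, The two-component Becker–Döring system: basic properties, arXiv:2609.29842 (2026).
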